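# An elementary proof that almost all Piatetski-Shapiro sequences have minimal multiplicative energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Zhang proved that, for almost every $c\in(1,8/7)$, the sequence $\lfloor n^c\rfloor$ has asymptotically minimal multiplicative energy. They deduced a central limit theorem for Steinhaus random multiplicative functions along this sequence. We prove the energy theorem by a short counting argument that uses no exponential sums. The argument covers $1<c<5/3$ and saves a power in the error term. A separate final section extends both theorems to almost every $c>1$.

## 1. Introduction

For $c>1$ and $X\ge 2$, put
$$P_c=\{\lfloor n^c\rfloor:n\ge1\},\qquad P_c(X)=P_c\cap[1,X],\qquad N=|P_c(X)|=X^{1/c}+O(1).$$
The multiplicative energy $E^\times(P_c(X))$ is the number of solutions of $m_1m_2=m_3m_4$ in $P_c(X)$. Call a solution *trivial* if $\{m_1,m_2\}=\{m_3,m_4\}$, and let $R_c(X)$ be the number of nontrivial solutions. Then
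$$E^\times(P_c(X))=2N^2-N+R_c(X).$$

### Previous results

Zhu and Zhang [ZZ, Theorem 2] proved that $R_c(X)=o(N^2)$ for almost every $c\in(1,8/7)$. They deduced a central limit theorem [ZZ, Theorem 3] using a criterion of Soundararajan and Xu [SX]. They also showed that "almost every" cannot be removed: the energy estimate fails for $c=\log(u+1)/\log u$ with $u\ge5$ an integer.

To my knowledge, theirs is the only earlier proof and $(1,8/7)$ is the widest known range. Their proof expands four indicator functions into Fourier series and splits the phases into three ranges. These are treated by van der Corput's second derivative test, a metric argument, the $B$-process, the double large sieve and the Robert–Sargos spacing theorem.

### Results of this paper

**Theorem 1.** For almost every $c\in(1,5/3)$ and every $\varepsilon>0$,
$$E^\times(P_c(X))=2N^2-N+O_{c,\varepsilon}\big(N^{2-\eta+\varepsilon}\big),\qquad \eta=\tfrac23\min\big(c-1,\ \tfrac53-c\big)>0.$$

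This contains the energy theorem of [ZZ]. Its entire proof is Section 2, which uses only calculus, counting and the monotone convergence theorem. Section 3 deduces the central limit theorem.

**Theorem 2.** Let $c>1$ be a non-integer for which $R_c(X)=o(N^2)$. Let $f$ be a Steinhaus random multiplicative function, and put $Z_X=N^{-1/2}\sum_{m\in P_c(X)}f(m)$. As $X\to\infty$, $Z_X$ converges in distribution to the standard complex Gaussian, and $\mathbb E|Z_X|\to\sqrt\pi/2$.

Section 4 treats the remaining exponents. It is not needed for the results of [ZZ].

**Theorem 3.** For almost every $c\ge5/3$ and every $\varepsilon>0$, we have $R_c(X)\ll_{c,\varepsilon}N^{2-1/20+\varepsilon}$.

Thus the energy asymptotic and the central limit theorem hold for almost every $c>1$. The elementary proof, the power saving and the range $c\ge 8/7$ are new.

### The idea

Solutions of $m_1m_2=m_3m_4$ correspond to 4-cycles in the bipartite graph that joins $a$ to $g$ when $ag\in P_c$. Let $\delta=N/X$ be the density of $P_c(X)$. Up to logarithms, there are $X^2$ potential cycles, and we must show that a proportion $o(\delta^2)$ of them is present.

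For this it is enough to study *pairs* of elements of $P_c$. If paths of length two have their expected density $\delta^2$, then the Loomis–Whitney inequality [LW] bounds the density of 4-cycles by $\delta^{8/3}$. On averaging over $c$, the count of such paths reduces to counting integer points near the curve $y=x^\alpha$.

Lemma 1 below is a weak form of the classical second derivative bound for integer points near a curve (see [Hux]), and its proof follows Jarník's idea [J] of counting gaps. Lemma 4 is a case of the Loomis–Whitney inequality, with a worse constant. We prove both. The parametrization of solutions is standard [SX, Lemma 3.4]. Linear equations in $P_c$ for almost all $c$ were studied by Glasscock [G] and Saito [S].

**Notation.** We write $\|x\|$ for the distance from $x$ to the nearest integer, and $\operatorname{meas}$ for Lebesgue measure. The letters $a,b,g,h,m,n$ denote positive integers, and $A,G$ range over $\{2,4,8,\dots\}$. We put
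$$\beta(c)=\max\Big(\frac2c-1,\ \frac2{3c}\Big)>0.$$

## 2. Proof of Theorem 1

### Points near a curve

**Lemma 1.** Let $M\ge2$ and $\delta>0$. Suppose that $F\in C^2[1,M]$ satisfies $|F'|\le1$ and $|F''|\ge\mu>0$. Then
$$\#\{n\le M:\|F(n)\|\le\delta\}\ll M^{2/3}+\frac{\delta}{\mu}\log M,$$
with an absolute implied constant.

*Proof.* List these integers as $n_1<n_2<\cdots$, and let $y_i$ be an integer nearest to $F(n_i)$. Consider the steps
$$(k,l)=(n_{i+1}-n_i,\ y_{i+1}-y_i).$$
They satisfy $|l|\le k+1$, and at most $M^{2/3}$ of them have $k>M^{1/3}$.

If the step from $n_i$ is a given pair $(k,l)$, then $|F(n_i+k)-F(n_i)-l|\le2\delta$. Since $F''$ has constant sign, the derivative of $F(x+k)-F(x)$ has constant sign and absolute value at least $k\mu$. So these $n_i$ lie in an interval of length $4\delta/(k\mu)$. They are at least $k$ apart, so there are at most $1+4\delta/(k^2\mu)$ of them. The total count is therefore at most
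$$1+M^{2/3}+\sum_{k\le M^{1/3}}(2k+3)\Big(1+\frac{4\delta}{k^2\mu}\Big)\ll M^{2/3}+\frac\delta\mu\log M.\qquad\square$$

### Pairs of elements

For $m,n\ge2$ we have
$$\operatorname{meas}\{c:\lfloor n^c\rfloor=m\}=\frac{\log(1+1/m)}{\log n}\le\frac2m.\tag{1}$$

**Lemma 2.** Let $c_0>1$, and let $1\le m'<m$ be integers. Then
$$\operatorname{meas}\{c\ge c_0:\ m,m'\in P_c\}\ll m^{\beta(c_0)}\,w\,\log^3m,\qquad\text{where } w=\frac1{m'}+\frac1{m-m'}.$$

*Proof.* Put $\gamma=1/c_0$ and $M=2m^\gamma$. Suppose that $m=\lfloor n^c\rfloor$ and $m'=\lfloor (n')^c\rfloor$ with $c\ge c_0$. Then $2\le n\le M$. By (1), each possible value of $n$ accounts for measure at most $2/m$. If $m'=1$, the total is at most $2M/m\le4$, which suffices.

Now let $m'\ge2$, and define $\alpha\in(0,1)$ by $m^\alpha=m'$. Then
$$m'\le (n^\alpha)^c<(m+1)^\alpha\le m'+1.$$
So $n^\alpha$ and the integer $n'$ both lie in $\big[(m')^{1/c},(m'+1)^{1/c}\big)$. Hence
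$$\|n^\alpha\|\le\delta:=(m')^{\gamma-1},$$
a condition that does not involve $c$.

Apply Lemma 1 to $F(x)=x^\alpha$, with $\mu=\alpha(1-\alpha)M^{\alpha-2}$. We have
$$M^{\alpha-2}\ge\frac{(m')^\gamma}{4m^{2\gamma}},\qquad \alpha\ge\frac{\log2}{\log m},\qquad 1-\alpha=\frac{\log(m/m')}{\log m}\ge\frac{m-m'}{m\log m}.$$
Since $w=m/(m'(m-m'))$, these give $\delta/\mu\ll m^{2\gamma}w\log^2m$. So there are
$$\ll m^{2\gamma/3}+m^{2\gamma}w\log^3m$$
possible values of $n$. Multiplying by $2/m$, and using $1/m\le w$ in the first term, proves the lemma. $\square$

Define
$$T_c(A,G)=\#\{(a,b,g):\ b<a\le A,\ \ g\le G,\ \ ag,\,bg\in P_c\}.$$

**Lemma 3.** For almost every $c>1$ and every $\varepsilon>0$, we have
$$T_c(A,G)\ll_{c,\varepsilon}A\,(AG)^{\beta(c)+\varepsilon}\qquad\text{for all }A,G.$$

*Proof.* Fix rationals $c_0>1$ and $\varepsilon>0$. By Lemma 2,
$$\int_{c_0}^\infty T_c(A,G)\,dc\ll(AG)^{\beta(c_0)}\log^3(AG)\sum_{g\le G}\frac1g\sum_{b<a\le A}\Big(\frac1b+\frac1{a-b}\Big)\ll A(AG)^{\beta(c_0)}\log^5(AG).$$
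As $A$ and $G$ are powers of two, the series
$$\sum_{A,G}\frac{T_c(A,G)}{A(AG)^{\beta(c_0)+\varepsilon}}$$
has finite integral over $c\ge c_0$. So its terms are bounded for almost every $c\ge c_0$. Discard the null sets arising from the countably many pairs $(c_0,\varepsilon)$. For any remaining $c$, take $c_0<c$ close to $c$ and use the continuity of $\beta$. $\square$

### From pairs to quadruples

A *rectangle* is a quadruple $(a,b,g,h)$ with $b<a$, $h<g$ and $ag,bg,ah,bh\in P_c$.

**Lemma 4.** Put $T=T_c(A,G)$ and $T'=T_c(G,A)$. There are at most $3(TT')^{2/3}$ rectangles with $a\le A$ and $g\le G$.

*Proof.* For such a rectangle, the triples $(a,b,g)$ and $(a,b,h)$ are counted by $T$, while $(g,h,a)$ and $(g,h,b)$ are counted by $T'$. So we may assume that $K=(TT')^{2/3}$ is positive.

Call $(a,b)$ *rich* if it begins more than $K/T$ of the triples counted by $T$. Call $(g,h)$ *rich* if it begins more than $K/T'$ of the triples counted by $T'$.

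If $(a,b)$ is not rich, there are at most $T$ choices for $(a,b,g)$ and then at most $K/T$ for $h$. This gives at most $K$ rectangles. Likewise there are at most $K$ rectangles in which $(g,h)$ is not rich. Finally, there are at most $T^2/K$ rich pairs $(a,b)$ and at most $(T')^2/K$ rich pairs $(g,h)$. So at most $(TT')^2/K^2=K$ rectangles remain. $\square$

*Proof of Theorem 1.* Consider a nontrivial solution of $m_1m_2=m_3m_4$. At the cost of a factor $4$, assume that $m_1$ is a largest entry. Nontriviality then gives $m_3,m_4<m_1$. Write $m_1/m_3=m_4/m_2=a/b$ in lowest terms. Then
$$(m_1,m_2,m_3,m_4)=(ag,\,bh,\,bg,\,ah)$$
with $b<a$ and $h<g$. Hence
$$R_c(X)\le4\,\#\{\text{rectangles with }ag\le X\}.\tag{2}$$

Round $a$ and $g$ up to powers of two, $A$ and $G$. Then $AG\le4X$, and there are $O(\log^2X)$ such pairs $(A,G)$. By Lemmas 3 and 4, for almost every $c$,
$$R_c(X)\ll_{c,\varepsilon}\big(X^{1+2\beta(c)+2\varepsilon}\big)^{2/3}\log^2X.$$
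The theorem follows, because $X\asymp N^c$ and
$$\frac{2c}3\big(1+2\beta(c)\big)=\max\Big(\frac{8-2c}3,\ \frac{2c}3+\frac89\Big)=2-\eta.\qquad\square$$

## 3. The central limit theorem

Recall that a Steinhaus function $f$ is completely multiplicative, with the values $f(p)$ independent and uniform on the unit circle. Let $P^+(m)$ be the largest prime factor of $m\ge2$. As in [ZZ], we use the following criterion. It is [SX, Corollary 3.2] with $\mathcal S=\mathcal A\setminus\{1\}$.

> **Criterion (Soundararajan–Xu).** Let $\mathcal A$ run through finite sets of positive integers with $|\mathcal A|\to\infty$. Suppose that $m_1m_2=m_3m_4$ has $o(|\mathcal A|^2)$ nontrivial solutions in $\mathcal A$, and that
> $$\max_p\#\{m\in\mathcal A\setminus\{1\}:P^+(m)=p\}=o(|\mathcal A|).$$
> Then $|\mathcal A|^{-1/2}\sum_{m\in\mathcal A}f(m)$ converges in distribution to the standard complex Gaussian.

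The second hypothesis can also be checked by counting gaps.

**Lemma 5.** Fix a non-integer $c>1$ and $\rho>0$, and let $N$ be large in terms of $c$ and $\rho$. If a positive integer $q$ divides $\lfloor n^c\rfloor$ for at least $\rho N$ integers $n\le N$, then $q\ll_{c,\rho}1$.

*Proof.* Implied constants may depend on $c$ and $\rho$. Write $c=d+\theta$, with $d$ an integer and $0<\theta<1$. (In the range of Theorem 1, $d=1$.)

If a set $B\subseteq\{1,\dots,N\}$ has $\gg N$ elements, then at least half of the gaps between consecutive elements are $O(1)$. So $|B\cap(B-k)|\gg N$ for some $1\le k\ll1$. Apply this observation $d$ times, starting from $B=\{n\le N:q\mid\lfloor n^c\rfloor\}$. We obtain positive integers $k_1,\dots,k_d\ll1$, and $\gg N$ integers $n$ such that
$$n+\sum_{i\in I}k_i\in B\qquad\text{for every }I\subseteq\{1,\dots,d\}.$$

Let $D(x)=\Delta_{k_1}\cdots\Delta_{k_d}x^c$, where $\Delta_kF(x)=F(x+k)-F(x)$. For each of these $n$, the value $D(n)$ is within $2^d$ of a multiple $jq$ of $q$. By the mean value theorem, $D$ and $D'$ are positive for $x\ge1$, with
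$$D(x)\asymp x^\theta,\qquad D'(x)\asymp x^{\theta-1}.$$
Discard the $O(1)$ integers $n$ with $D(n)\le2^d$. For the others, $1\le j\ll N^\theta/q$, and each $j$ arises from $O(N^{1-\theta})$ values of $n$. Thus $N\ll N/q$. $\square$

*Proof of Theorem 2.* Fix $\rho>0$ and let $X$ be large. Suppose that at least $\rho N$ elements of $P_c(X)$ have the same largest prime factor $p$. By Lemma 5, $p\le C$ for some $C=C(c,\rho)$. But at most $(1+\log_2X)^C=o(N)$ integers up to $X$ have all their prime factors at most $C$, a contradiction.

So the criterion applies to $\mathcal A=P_c(X)$ and gives the Gaussian limit. By orthogonality $\mathbb E|Z_X|^2=1$, so the variables $|Z_X|$ are uniformly integrable. Therefore
$$\mathbb E|Z_X|\to\frac1\pi\int_{\mathbb C}|z|e^{-|z|^2}\,d^2z=\frac{\sqrt\pi}2.\qquad\square$$

**Remark.** Theorem 1 of [ZZ] concerns a different regime, in which $(c-1)\log X\to0$. Their proof of it is already immediate, and we recall it for completeness. In that regime $N\sim X$, so by orthogonality the sums of $f$ over $P_c(X)$ and over $[1,X]$ differ by at most $\sqrt{X-N}=o(\sqrt N)$ in $L^2$. Harper's bound [Har]
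$$\mathbb E\Big|\sum_{m\le X}f(m)\Big|\ll\frac{\sqrt X}{(\log\log X)^{1/4}}$$
then gives $\mathbb E|Z_X|\to0$, in both the Steinhaus and the Rademacher models.

## 4. Supplement: exponents $c\ge5/3$

This section uses Lemma 1 a second time, now with the indices fixed. It also uses the divisor bound $\tau(n)\ll_\varepsilon n^\varepsilon$ and Pick's theorem.

Call a pair of positive integers $(n,n')$ with $n^{2/3}\le n'<n$ *special for $c$* if
$$\lfloor n^c\rfloor=ag,\qquad\lfloor (n')^c\rfloor=bg\qquad\text{for some }a,b,g\text{ with }n^{1/4}<a\le g.$$
Let $W_c(n)$ be the sum of $\gcd(n,n')$ over all $n'$ such that $(n,n')$ is special for $c$.

**Lemma 6.** For almost every $c>1$ and every $\varepsilon>0$,
$$\sum_{n\le N}W_c(n)\ll_{c,\varepsilon}N^{23/12+\varepsilon}.$$

*Proof.* Restrict $c$ to $(1,C]$, where $C$ is a fixed integer on which implied constants may depend. Fix $n$ and $n'=n^\alpha$, with $2/3\le\alpha<1$.

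Suppose that $(n,n')$ is special for $c$. Then $g\le n^C$. Also $(n')^c=(n^c)^\alpha$ lies in both $[bg,bg+1)$ and $[(ag)^\alpha,(ag)^\alpha+1)$, so
$$\|g^{\alpha-1}a^\alpha\|\le1/g.$$
Fix $g$, and fix the power of two $A$ with $A/2<a\le A$. Thus $n^{1/4}<A<2g$. Apply Lemma 1 to $F(x)=g^{\alpha-1}x^\alpha$ on $[1,A]$, with $\delta=1/g$ and $\mu=\alpha(1-\alpha)g^{\alpha-1}A^{\alpha-2}$. Since $(gA)^\alpha\gg A^{4/3}$, we have
$$\frac\delta\mu=\frac{A^2}{\alpha(1-\alpha)(gA)^\alpha}\ll\frac{A^{2/3}}{1-\alpha}\le A^{2/3}\,\frac{n\log n}{n-n'}.$$
So there are $\ll A^{2/3}n(\log n)^2/(n-n')$ possible values of $a$. By (1), each accounts for a set of $c$ of measure at most $4/(Ag)$. Summing over $g\le n^C$ and over powers of two $A>n^{1/4}$ gives
$$\operatorname{meas}\{c\in(1,C]:(n,n')\text{ is special for }c\}\ll\frac{n^{11/12}\log^3n}{n-n'}.$$

Since $\gcd(n,n')$ divides both $n$ and $n-n'$,
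$$\sum_{n'<n}\frac{\gcd(n,n')}{n-n'}\le\tau(n)\sum_{j\le n}\frac1j.$$
It follows that $\int_1^CW_c(n)\,dc\ll_\varepsilon n^{11/12+\varepsilon}$. Hence $\sum_nW_c(n)n^{-23/12-2\varepsilon}$ converges for almost every $c\in(1,C]$. Taking countably many $C$ and $\varepsilon$ proves the lemma. $\square$

*Proof of Theorem 3.* Fix $c\ge5/3$ satisfying the conclusions of Lemmas 3 and 6. Put $\gamma=1/c\le3/5$, and let $X$ be large. Implied constants may depend on $c$ and $\varepsilon$.

By (2) it suffices to count rectangles with $ag\le X$. Exchanging $(a,b)$ with $(g,h)$ if necessary, we may assume that $a\le g$, so that $a\le X^{1/2}$. By the divisor bound, the two products $ag$ and $bh$ determine a rectangle up to $O(N^\varepsilon)$ choices. Since $\beta(c)=2\gamma/3$, Lemma 3 gives, for every $Y\ge1$,
$$\#\{(a,b,g)\text{ occurring in these rectangles}:a\le Y\}\ll YN^{2/3+\varepsilon}.\tag{3}$$
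Write
$$ag=\lfloor n^c\rfloor,\qquad bg=\lfloor(n')^c\rfloor,\qquad ah=\lfloor u^c\rfloor,\qquad bh=\lfloor(u')^c\rfloor,$$
so that $n',u<n\le N$. There are four cases.

*Case 1: $bh\le X^{19/20}$.* There are at most $N$ choices for $ag$ and $O(N^{19/20})$ for $bh$. This gives $O(N^{39/20+\varepsilon})$ rectangles.

*Case 2: $a\le N^{1/4}$.* By (3) there are $O(N^{11/12+\varepsilon})$ choices for $(a,b,g)$. There are then at most $N$ choices for $h$, since $ah\in P_c(X)$. This gives $O(N^{23/12+\varepsilon})$ rectangles.

In the remaining cases we assume that $bh>X^{19/20}$ and $a>N^{1/4}$.

*Case 3: $nu'=n'u$.* We have $(n')^c>X^{19/20}\ge(X+1)^{2/3}>n^{2c/3}$, so $(n,n')$ is special for $c$. The integer point $(u,u')$ lies in the interior of the segment from $(0,0)$ to $(n,n')$, which leaves fewer than $\gcd(n,n')$ choices for it. By Lemma 6, this case gives $O(N^{23/12+\varepsilon})$ rectangles.

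*Case 4: $nu'\ne n'u$.* Fix a triple $(a,b,g)$ occurring in this case. If $m=\lfloor k^c\rfloor$ and $X^{19/20}<m\le X$, then
$$0\le k-m^\gamma\le m^{\gamma-1}\le\Delta:=X^{\gamma-19/20}.$$
Hence $(n,n')$ and $(u,u')$ both lie in the parallelogram
$$\Pi=\{(x,y):\ 0\le x\le N,\ \ |y-(b/a)^\gamma x|\le\Delta\},$$
which has area $2N\Delta$.

Let $L$ be the number of integer points in $\Pi$. These include the three non-collinear points $(0,0)$, $(n,n')$ and $(u,u')$. By Pick's theorem, the convex hull of the $L$ points has area at least $L/2-1\ge L/6$. Thus
$$L\le12N\Delta\ll N^2X^{-19/20}.$$
Since $u$ determines $h$, there are at most $L$ choices for $h$. By (3), the number of triples $(a,b,g)$ is $\ll X^{1/2}N^{2/3+\varepsilon}\ll X^{9/10}N^\varepsilon$. So this case gives $O(N^{2+\varepsilon}X^{-1/20})$ rectangles.

As $N\le X$, each of the four cases contributes $O(N^{2-1/20+\varepsilon})$. $\square$
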